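\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\Co}{\mathfrak C}
\newcommand{\Rb}{\overline R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Bounds for the Equivalence of Reduced Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a complete reduced curve singularity with delta-invariant $\delta$ and multiplicity $e\ge2$ over an algebraically closed field. We prove that $R$ is determined by $R/\m^{j+1}$ for $j\ge 2\delta-2e+5$, and that an isomorphism of truncations agrees with an isomorphism of curves modulo $\m^{j+1-2(\delta-e+2)}$. This holds for any number of branches and in any characteristic, and both bounds are optimal for every possible pair $(\delta,e)$. We also give a bound in terms of the conductor. For a branch whose multiplicity is not divisible by the characteristic, it shows that $j\ge 4\delta/e+1$ suffices. These results strengthen theorems of Hironaka, of Elias, and of H\"ubl and Swanson.
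\end{abstract}

\maketitle

\section{Introduction}

A reduced curve singularity $(R,\m)$ can be recovered from its truncation $R/\m^{j+1}$ once $j$ is large, and it is a classical problem to say how large $j$ has to be.

Hironaka \cite[Theorem B]{Hi} gave the bound $3\delta+1$, where $\delta$ is the delta-invariant, and Elias \cite[Theorem 6]{El} gave the bound $2\mu$, where $\mu$ is the Milnor number. Recently H\"ubl and Swanson \cite[Theorem 4.8]{HS} lowered Hironaka's bound to $2\delta+1$ for unibranch curves. They also noted that $6\delta/e+1$ suffices for a branch of multiplicity $e$ \cite[Remark 4.9]{HS}. For plane curves one has in addition the determinacy theorems for hypersurfaces, which give $\mu+1$ over the complex numbers, cf.~\cite{GLS}, and bounds in the Tjurina number in positive characteristic \cite{BGM}. The related problem of truncating a parameterization is treated in \cite{GP}, \cite{Ng} and \cite[Section 3]{HS}.

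We determine the best bound in $\delta$ and $e$ for reduced curves with any number of branches and in any characteristic. It is $2\delta-2e+5$ (Theorem~\ref{thm:main} and Example~\ref{ex:sharp}). In particular the unibranch hypothesis of \cite{HS} can be dropped, and the bound given there can be lowered whenever $e\ge3$. We also replace Elias's bound $2\mu$ by $\mu+1$ (Corollary~\ref{cor:mu}).

These results are proved in Section~\ref{sect:main}. They rest on a bound in terms of the conductor (Theorem~\ref{thm:cond}), which is the subject of Section~\ref{sect:cond}. For a branch whose multiplicity is not divisible by the characteristic it gives $4\delta/e+1$, and for even $e$ this is optimal up to an absolute additive constant. Notation is fixed in Section~\ref{sect:facts}.

As in \cite{Hi} and \cite{HS}, we pass to the normalizations and look for an isomorphism whose error lies in the conductor. We do not blow up the conductor, however. We regard the two curves as two products on one module, as is usual in deformation theory \cite{Ge}, and we bound the error by taking the trace of a commutator, a device familiar from Tate's theory of residues \cite{Ta}.

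\section{Definitions and known facts}\label{sect:facts}

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$. A \textbf{curve singularity} is a complete noetherian local $k$-algebra with residue field $k$ which is Cohen--Macaulay of dimension one. We fix a reduced curve singularity $(R,\m)$ which is not regular.

Let $R_1,\dots,R_\rho$ be the branches of $R$, that is, its quotients by the minimal primes. We write
$$\Rb=\prod_{i=1}^\rho\Rb_i=\prod_{i=1}^\rho k[[t_i]],\qquad K=\prod_{i=1}^\rho K_i=\prod_{i=1}^\rho k((t_i))$$
for the normalization and the total ring of fractions. We view $R_i\subseteq K_i$ as subsets of $K$. Let $\varepsilon_i$ be the identity of $K_i$, and put $a_i=\varepsilon_ia$ for $a\in K$. Let $v_i(a)$ be the $t_i$-adic order of $a_i$, and let $V_i$ be the value semigroup of $R_i$. The conductor $\Co=\mathrm{Ann}_R(\Rb/R)$ lies in $\m$, and we define $e_i$ and $c_i$ by
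$$\m\Rb=\prod t_i^{e_i}\Rb_i,\qquad \Co=\prod t_i^{c_i}\Rb_i.$$
The multiplicity of $R$ is $e=\sum e_i\ge2$, its delta-invariant is $\delta=\dim_k\Rb/R$, and its Milnor number is defined as $\mu=2\delta-\rho+1$. If $\rho=1$, then $\delta$ is the number of gaps of $V_1$, the largest gap is $c_1-1$, and $c_1\le2\delta$.

\begin{definition}
An integer $d\ge0$ is a \textbf{Hironaka bound} for $R$ if the following holds. For every $j\ge d+1$, every curve singularity $(R',\m')$ and every $k$-algebra isomorphism
$$\varphi:R/\m^{j+1}\longrightarrow R'/\m'^{\,j+1},$$
there is a $k$-algebra isomorphism $\psi:R\to R'$ such that $\psi$ and $\varphi$ induce the same map $R/\m^{j+1-d}\to R'/\m'^{\,j+1-d}$.
\end{definition}

We do not assume that $R'$ is reduced. Any integer larger than a Hironaka bound is again one.

\begin{definition}
Let $b_i$ be the smallest element of $V_i$ which is nonzero in $k$. The branch $R_i$ is \textbf{tame} if $b_i=e_i$, that is, if $p\nmid e_i$. Otherwise it is \textbf{wild}. We set
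$$L_i=\left\lceil\frac{2c_i+b_i-1}{e_i}\right\rceil-1,\qquad L(R)=\max_iL_i,\qquad n=\delta-e+2 .$$
\end{definition}

We always have $L_i\ge\lceil(2c_i-1)/e_i\rceil$, with equality for tame branches.

As $k$ is infinite, we can fix $x\in\m$ with $x\Rb=\m\Rb$. Put $A=k[[x]]$ and $Q=k((x))$. Then $R$ and $\Rb$ are free $A$-modules of rank $e$, we have $K=R\otimes_AQ$, and $\m^h\subseteq x^h\Rb$ for all $h$. Set
$$\nu(a)=\min_i\frac{v_i(a)}{e_i}\quad(a\in K),\qquad \lambda=\max_i\frac{c_i-1}{e_i},\qquad \kappa=\lfloor\lambda\rfloor+1 .$$
Every $a$ with $\nu(a)>\lambda$ lies in $\Co$. In particular $x^\kappa\Rb\subseteq\Co$. The \textbf{leading form} of $a\neq0$ is its class in the graded ring $\prod k[T_i,T_i^{-1}]$ associated with the filtration of $K$ by $\nu$. Here $T_i$ is the leading form of $t_i$.

\begin{lemma}\label{lem:count}
Let $\q_i=\m\cap K_i$, an ideal of $R_i$, and let $G_i$ be the set of integers $h\ge e_i$ which are not in $v_i(\q_i)$. Then
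$$|G_i|=\dim_k x\Rb_i/\q_i\le n-1 .$$
Exactly $\lfloor(c_i-1)/e_i\rfloor$ elements of $G_i$ are congruent to $c_i-1$ modulo $e_i$. In particular $\kappa\le n$.
\end{lemma}

\begin{proof}
We have $t_i^{c_i}\Rb_i\subseteq\q_i\subseteq x\Rb_i$, which gives the equality. The quotient $x\Rb_i/\q_i$ embeds in $x\Rb/\m$, whose dimension is $\delta+1-e=n-1$. If $c_i-1$ were in $v_i(\q_i)$, then $t_i^{c_i-1}\Rb_i$ would lie in $R$, contrary to the definition of $c_i$. Since $v_i(\q_i)$ is stable under adding $e_i$, it contains none of the numbers $c_i-1-se_i$ with $s\ge0$. The remaining claims follow.
\end{proof}

\section{Bounds in terms of the conductor}\label{sect:cond}

In this section we prove that $L(R)$ is a Hironaka bound. We then give tame and wild examples in which it is optimal up to a small additive constant.

Our set-up is the following: $N>2\lambda+2$ is an integer, $(R',\m')$ is a curve singularity, and $\varphi:R/\m^N\to R'/\m'^N$ is a $k$-algebra isomorphism. We make $R'$ an $A$-algebra by sending $x$ to a lift $x'$ of $\varphi(x)$.

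\begin{lemma}\label{lem:lift}
The map $\varphi$ lifts to an $A$-linear bijection $\iota:R\to R'$ with $\iota(1)=1$.
\end{lemma}

\begin{proof}
We have $\m^{\kappa+1}\subseteq x^{\kappa+1}\Rb\subseteq xR$, hence $\m'^{\,\kappa+1}\subseteq x'R'+\m'^N$. As $N\ge\kappa+2$, Nakayama's lemma gives $\m'^{\,\kappa+1}\subseteq x'R'$. Thus $\varphi$ induces an isomorphism $R/xR\to R'/x'R'$. Since $R'$ is complete and Cohen--Macaulay of dimension one, it is a free $A$-module of finite rank. The map $\varphi$ is $A$-linear, and we lift it on a basis of $R$ that contains $1$. The lift is bijective modulo $x$, hence bijective.
\end{proof}

From now on we identify $R'$ with the $A$-module $R$ by means of $\iota$. Then $\m'^h=\m^h$ for $h\le N$, the map $\varphi$ is the identity, and the product of $R'$ has the form
$$a*w=aw+\gamma(a,w),\qquad \gamma(R,R)\subseteq\m^N,$$
where $\gamma$ is $A$-bilinear and $\gamma(1,w)=0$. We extend $*$ and $\gamma$ to $K$ by $Q$-bilinearity.

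\begin{lemma}\label{lem:norm}
In the above situation the following hold.
\begin{itemize}
\item[i)] $\Rb'=(\Rb,*)$ is a ring. It has orthogonal idempotents $\varepsilon_1',\dots,\varepsilon_\rho'$ with sum $1$ and $\nu(\varepsilon_i'-\varepsilon_i)>0$.
\item[ii)] Put $\pi_i(a)=\varepsilon_i'*a$, $K_i'=\pi_i(K)$ and $\Rb_i'=\pi_i(\Rb)$. Then $\nu(\pi_i(a))\ge\nu(a)$ for all $a$, and $\pi_i$ restricts to a $Q$-linear bijection $K_i\to K_i'$ which preserves leading forms.
\item[iii)] Let $t$ be a regular parameter of $\Rb_i$, and let $t'\in\Rb_i'$ have the same leading form. Then $t\mapsto t'$ defines an isomorphism of fields $K_i\to(K_i',*)$ which preserves leading forms and maps $\Rb_i$ onto $\Rb_i'$.
\item[iv)] Every $a\in K_i'$ with $\nu(a)\ge c_i/e_i$ lies in $\Co$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements $t_i^h$ with $1\le i\le\rho$ and $c_i\le h<c_i+e_i$ form a $Q$-basis $w_1,\dots,w_e$ of $K$. They lie in $R$ and satisfy $\nu(w_s)\le\lambda+1$. On each branch their values are distinct modulo $e_i$. So for $a=\sum q_sw_s$ with $q_s\in Q$ we have $\nu(a)=\min_s(\nu(q_s)+\nu(w_s))$, and hence $\nu(q_s)\ge\nu(a)-\lambda-1$. Expanding one or both arguments of $\gamma$ in this basis gives
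\begin{align}
\nu(\gamma(a,w))&\ge\nu(a)+N-\lambda-1&&(a\in K,\ w\in R),\label{eq:one}\\
\nu(\gamma(a,w))&\ge\nu(a)+\nu(w)+N-2\lambda-2&&(a,w\in K).\label{eq:two}
\end{align}

Since $N>2\lambda+2$, inequality \eqref{eq:two} shows that the filtration by $\nu$ is multiplicative for $*$, and that both products have the same associated graded ring. Hence $\Rb=\{a:\nu(a)\ge0\}$ is a ring under $*$. It is complete for the filtration, so the idempotents of its degree zero quotient $k^\rho$ lift. This proves i).

The map $\pi_i$ respects the filtration and induces the $i$th projection on the graded ring. Thus the graded rings of $K_i'$ and $\Rb_i'$ are $k[T_i,T_i^{-1}]$ and $k[T_i]$. The maps $K_i\to K_i'$ in ii) and iii) induce the identity on $k[T_i,T_i^{-1}]$, so they are bijective by completeness. This proves ii) and iii).

By \eqref{eq:one}, the elements of $\gamma(\Rb,\Co)$ have value greater than $\lambda$, so they lie in $\Co$. Therefore $\Co$ is an ideal of $\Rb'$. It contains the element $\pi_i(t_i^{c_i})$ of the discrete valuation ring $\Rb_i'$, which has value $c_i/e_i$. This proves iv).
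\end{proof}

Note that $\pi_i$ is a ring homomorphism for $*$. For $2\le l\le N$, an \textbf{$l$-approximation} on the $i$th branch is an injective $k$-algebra homomorphism $\psi_i:R_i\to\Rb_i'$ such that
$$\psi_i(a_i)-\pi_i(a)\in\m^l\qquad\text{for all }a\in R .$$

\begin{lemma}\label{lem:glue}
If there is an $l$-approximation on every branch, then there is a $k$-algebra isomorphism $\psi:R\to R'$ which agrees with $\varphi$ modulo $\m^l$.
\end{lemma}

\begin{proof}
The map $\psi(a)=\sum_i\psi_i(a_i)$ is an injective $k$-algebra homomorphism $R\to\Rb'$. As $a=\sum_i\pi_i(a)$, we have $\psi(a)-a\in\m^l=\m'^{\,l}$. So $\psi$ maps $R$ into $R'$ and agrees with $\varphi$ modulo $\m^l$. It is surjective because $l\ge2$ and both rings are complete.
\end{proof}

The next lemma provides the main estimate.

\begin{lemma}\label{lem:trace}
Let $b,c,M$ be positive integers with $b\ne0$ in $k$, and let $v$ be the $t$-adic valuation. Let $U:k((t))\to k((t))$ be $k$-linear with $v(U(w)-w)>v(w)$ for all $w\neq0$. Let $a,a'\in k[[t]]$, and suppose that
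$$t^bU(w)\equiv U(t^bw)\quad\text{and}\quad a'U(w)\equiv U(aw)\pmod{t^Mk[[t]]}$$
for all $w\in\Lambda=t^ck[[t]]$. Then $v(a'-a)\ge M-c-b+1$.
\end{lemma}

\begin{proof}
Let $W$ be the $k((t^b))$-linear endomorphism of $k((t))$ which agrees with $U$ on the basis $t^c,\dots,t^{c+b-1}$. By the first congruence and induction, $W(t^h)\equiv U(t^h)$ modulo $t^M$ for all $h\ge c$. Both maps are continuous, so they are congruent on all of $\Lambda$. By the second congruence, the $k((t^b))$-linear operator $E=a'W-Wa$ therefore maps $\Lambda$ into $t^Mk[[t]]$.

Suppose that $s=a'-a$ has $v(s)\le M-c-b$. Then $s^{-1}E$ maps $\Lambda$ into $t^b\Lambda$, so its trace over $k((t^b))$ lies in $t^bk[[t^b]]$. On the other hand
$$s^{-1}E=W+a(s^{-1}W)-(s^{-1}W)a,$$
so this trace equals $\tr W$. The operator $W$ preserves $\Lambda$ and is unipotent on the $b$-dimensional space $\Lambda/t^b\Lambda$. Hence $\tr W\equiv b$ modulo $t^b$. This contradicts $b\neq0$ in $k$.
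\end{proof}

\begin{proposition}\label{prop:branch}
If $l\ge2$ and $N\ge L_i+l$, then there is an $l$-approximation on the $i$th branch.
\end{proposition}

\begin{proof}
Write $b=b_i$, $c=c_i$ and $M=Ne_i$. The hypothesis gives
\begin{equation}\label{eq:M}
M\ge2c+b-1+(l-1)e_i,
\end{equation}
and in particular $M>b+c$. Choose $y\in R$ with $v_i(y)=b$. As $b\ne0$ in $k$, there is a regular parameter $t$ of $\Rb_i$ with $y_i=t^b$. For $a\in R$ and $w\in t^c\Rb_i\subseteq R$ we have
\begin{equation}\label{eq:inter}
\pi_i(a)*\pi_i(w)=\pi_i(a_iw)+\pi_i(\gamma(a,w)),\qquad \nu\bigl(\pi_i(\gamma(a,w))\bigr)\ge N .
\end{equation}
Take $a=y$ and $w=t^c$. Since $M>b+c$, we see that $\pi_i(y)$ has the same leading form as $t^b$. By Hensel's lemma, $\pi_i(y)$ is the $b$th power in $\Rb_i'$ of an element $t'$ with the same leading form as $t$. Let $\psi_i:K_i\to K_i'$ be the isomorphism with $\psi_i(t)=t'$.

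Put $U=\psi_i^{-1}\pi_i|_{K_i}$, and put $a'=\psi_i^{-1}\pi_i(a)$ for $a\in R$. Then $U$ preserves leading forms, and $y'=y_i=t^b$. By \eqref{eq:inter} for $y$ and for $a$, Lemma~\ref{lem:trace} applies to the pair $a_i,a'$. With \eqref{eq:M} it yields $v_i(a'-a_i)\ge c+(l-1)e_i$, that is,
$$\nu\bigl(\pi_i(a)-\psi_i(a_i)\bigr)\ge c/e_i+l-1 .$$
By Lemma~\ref{lem:norm} iv), this difference lies in $x^{l-1}\Co\subseteq\m^l$.
\end{proof}

\begin{theorem}\label{thm:cond}
The number $L(R)$ is a Hironaka bound for $R$. In particular, if all branches are tame, for instance if $p=0$, then $\max_i\lceil(2c_i-1)/e_i\rceil$ is a Hironaka bound.
\end{theorem}

\begin{proof}
Let $j\ge L(R)+1$, and put $N=j+1$ and $l=N-L(R)\ge2$. Since $L_i\ge(2c_i-1)/e_i$, we have $L(R)>2\lambda$, so $N>2\lambda+2$. Now apply Proposition~\ref{prop:branch} and Lemma~\ref{lem:glue}.
\end{proof}

The following strengthens the bound $6\delta/e+1$ of \cite[Remark 4.9]{HS}.

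\begin{corollary}\label{cor:uni}
Let $R$ be unibranch. Then $j\ge L(R)+1$, so that $R$ is determined by $R/\m^{j+1}$, in each of the following cases:
\begin{itemize}
\item[i)] $R$ is tame and $j\ge4\delta/e+1$;
\item[ii)] $R$ is wild, $p\ge3$ and $j\ge5\delta/e$;
\item[iii)] $R$ is wild, $p=2$ and $j\ge6\delta/e$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $b=b_1$ and $c=c_1$. Parts i) and iii) follow from $c\le2\delta$ and $b\le c+1$.

For ii) we show $2c+b-1\le5\delta$. This is clear if $u=2b-2-c\le0$, so let $u>0$. The number of $h\in[0,c-1]$ for which both $h$ and $c-1-h$ are gaps is $2\delta-c$. There are $\min\{u+2,c\}\ge\max\{u,3\}$ consecutive integers $h\in[0,c-1]$ for which $h$ and $c-1-h$ are less than $b$. Among any three consecutive ones there is an $h$ with $h\not\equiv0,c-1$ modulo $p$, and then $h$ and $c-1-h$ are gaps. Hence $2\delta-c\ge u/5$, which is the required inequality.
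\end{proof}

\begin{example}\label{ex:tame}
Let $e=2q$, let $c\ge e$ be even, and put $s=t^2$ and $D=k+s^qk[[s]]$, with maximal ideal $\m_D$. The branch
$$R=D\oplus k[[s]]\,t^{c+1}$$
has multiplicity $e$, conductor exponent $c$ and $\delta=q-1+c/2$. Let $N=\lfloor(c+1)/q\rfloor$. Products of two elements of the second summand lie in $s^{qN}k[[s]]=\m_D^N$. So $R/\m_D^NR$, and with it $R/\m^N$, is unchanged up to isomorphism when $c$ is replaced by $c+2$ and $N$ is kept fixed. The two branches are not isomorphic. Hence every Hironaka bound $d$ for $R$ satisfies $d\ge N-1$, and so
$$d\ge\lceil(2c-1)/e\rceil-2\qquad\text{and}\qquad d>4\delta/e-4 .$$
Thus the coefficient $4/e$ in Corollary~\ref{cor:uni} cannot be lowered for any even $e$.
\end{example}

For wild branches the term $b_i$ in $L_i$ is needed, in every positive characteristic.

\begin{example}\label{ex:wild}
Let $p>0$. Put $g=p$ if $p$ is odd and $g=4$ if $p=2$. Let $q$ be large and prime to $p$, and put $s=t^g$ and $D=k[[s^q,s^{q+1}]]$. The largest gap of $\langle q,q+1\rangle$ is $F=q^2-q-1$. Choose $h\in\{F-q,F-2q\}$ prime to $p$; then $q+h$ is a gap. Let $b$ be the least integer prime to $p$ with $(g-1)(b-1)>gF$. Then
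$$h<F<b,\qquad (g-1)(b-3)\le gF,\qquad b+h<g(F+1).$$
With $y=t^b$ and $z=t^b(1+t^h)$ set
$$R=D\oplus\bigoplus_{r=1}^{g-1}k[[s]]\,y^r,\qquad R'=D\oplus\bigoplus_{r=1}^{g-1}k[[s]]\,z^r .$$
These are rings, since $y^g=s^b$, $z^g=s^b(1+s^h)$ and $s^bk[[s]]\subseteq D$. For $R$ we have $e=gq$, $b_1=b$ and $c=c_1=(g-1)(b-1)$.

Let $N=\lfloor(b+h)/q\rfloor$. Since $N\ge q-1$, we have $\m_D^N=s^{qN}k[[s]]\supseteq s^{b+h}k[[s]]$. So the $k[[s]]$-linear map with $y^r\mapsto z^r$ for $0\le r<g$ induces a ring isomorphism $R/\m_D^NR\to R'/\m_D^NR'$. Hence $R/\m^N\cong R'/\m'^N$.

Suppose that $R\cong R'$, and extend the isomorphism to an automorphism $\tau$ of $k[[t]]$. It preserves the ring $k[[s]]$ of $g$th powers, and hence also $D=R\cap k[[s]]=R'\cap k[[s]]$. Write $\tau(y)=\sum_{r=0}^{g-1}u_rz^r$ with $u_r\in k[[s]]$. As $\tau(y)$ has order $b$, the series $u_1$ is a unit. From $k[[s]]\tau(y)\subseteq R'$ we get $k[[s]]u_0\subseteq D$, so $s^{F+1}$ divides $u_0$. Now $\tau(s)^b=\tau(y)^g$ shows that $w=\tau(s)/s$ satisfies
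$$w^b\equiv u_1^g(1+s^h)\pmod{s^{h+1}},\qquad\text{hence}\qquad \frac bw\,\frac{dw}{ds}\equiv hs^{h-1}\pmod{s^h}.$$
Differentiating $w^q$, we find that its coefficient at $s^h$ is $q\,w(0)^q/b\ne0$. So $s^{q+h}$ occurs in $\tau(s^q)=s^qw^q\in D$, a contradiction.

Therefore every Hironaka bound $d$ for $R$ is at least $N-1$. Using $gb=c+b+g-1$ and $gF\ge c-2(g-1)$ we get
$$N>\frac{gb+gF}{e}-3\ge\frac{2c+b-1}{e}-4>L(R)-4 .$$
Thus $d\ge L(R)-4$, whereas $L(R)-2c/e\ge(b-1)/e-1$ tends to infinity with $q$.
\end{example}

\section{Hironaka's theorem for reduced curve singularities}\label{sect:main}

H\"ubl and Swanson \cite[Theorem 4.8]{HS} proved that for unibranch curves $R$ and $R'$ and $j\ge2\delta+1$, an isomorphism $R/\m^{j+1}\to R'/\m'^{\,j+1}$ agrees modulo $\m^{j+1-2\delta}$ with an isomorphism $R\to R'$. In this section we replace $2\delta$ by $2n=2(\delta-e+2)$ and allow any number of branches.

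Proposition~\ref{prop:branch} takes care of all branches except those of multiplicity two in characteristic two:

\begin{lemma}\label{lem:L}
If $(p,e_i)\ne(2,2)$, then $L_i\le2n$.
\end{lemma}

\begin{proof}
Put $u=\lfloor(c_i-1)/e_i\rfloor$ and $w=n-1-u$. By Lemma~\ref{lem:count}, $w\ge0$, and at most $w$ elements of $G_i$ are incongruent to $c_i-1$ modulo $e_i$. We must show
$$2c_i+b_i-1\le(2u+2w+3)e_i .$$
As $c_i\le(u+1)e_i$, this is clear for a tame branch. So let $p$ divide $e_i$, whence $e_i\ge3$. All integers in $[e_i,b_i)$ which are congruent to $\pm1$ modulo $e_i$ lie outside $V_i$, and so they lie in $G_i$.

If $c_i-1\not\equiv1$, then the $w+1$ numbers $e_i+1,2e_i+1,\dots,(w+1)e_i+1$ cannot all be less than $b_i$. Thus $b_i-1\le(w+1)e_i$, and the inequality follows.

If $c_i-1\equiv1$, then $c_i=ue_i+2$ and $c_i-1\not\equiv-1$. The same argument for the class of $-1$ gives $b_i\le(w+2)e_i-1$. Hence $2c_i+b_i-1\le(2u+w+2)e_i+2$, which again suffices.
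\end{proof}

For the remaining branches we use their quadratic equations. Unibranch curves of multiplicity two are treated in \cite{HS} by means of normal forms. The next lemma gives the statement we need by a direct argument.

\begin{lemma}\label{lem:double}
Let $p=2$, let $b\ge3$ be odd, and let $s\ge1$. Let
$$f=Y^2+\alpha Y+\beta,\qquad f'=Y^2+\alpha'Y+\beta'$$
with $\alpha,\beta,\alpha',\beta'\in Xk[[X]]$. Assume that $\ord\beta=b$ and
$$\alpha'\equiv\alpha\pmod{X^{b+s-1}},\qquad\beta'\equiv\beta\pmod{X^{b+s}} .$$
Let $D=k[[X,Y]]/(f')$, with maximal ideal $\n$. Then there are $\widetilde X,\widetilde Y\in D$, congruent to $X,Y$ modulo $\n^{s+1}$, with $f(\widetilde X,\widetilde Y)=0$.
\end{lemma}

\begin{proof}
First assume that $\ord\alpha\le b-1$. Then $\alpha'/\alpha$ and $\beta'/\beta$ lie in the group $H=1+X^sk[[X]]$. The order $o$ of $\beta/\alpha^2$ is odd. So we can write $\beta/\alpha^2=\xi^o$ and $\beta'/\alpha'^2=\xi'^{\,o}$, with series $\xi,\xi'$ of order one and $\xi'/\xi\in H$. The automorphism $\sigma$ of $k[[X]]$ with $\sigma(\xi)=\xi'$ satisfies $\sigma(g)/g\in H$ for all $g\ne0$. Thus $u=\sigma(\alpha)/\alpha'$ lies in $H$, and $\sigma(\beta)=u^2\beta'$. It follows that $f(\sigma(X),uY)=u^2f'$, and we take $\widetilde X=\sigma(X)$ and $\widetilde Y=uY$.

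Now assume that $\ord\alpha\ge b$. Then $X^b$ divides $\alpha,\beta,\alpha',\beta'$, and $Y^2\in X^bD$. So
$$P(Z)=X^{-b}f(X(1+Z),Y)$$
is a power series over $D$. Its constant term $X^{-b}((\alpha-\alpha')Y+\beta-\beta')$ lies in $\n^s$. Its linear coefficient $X^{1-b}(Y\,d\alpha/dX+d\beta/dX)$ is a unit, because $b$ is odd. By Hensel's lemma $P$ has a root $z\in\n^s$. We take $\widetilde X=X(1+z)$ and $\widetilde Y=Y$.
\end{proof}

\begin{proposition}\label{prop:double}
In the set-up of Section~\ref{sect:cond}, let $N=2n+l$ with $l\ge2$. If $p=e_i=2$, then there is an $l$-approximation on the $i$th branch.
\end{proposition}

\begin{proof}
Let $\m_i$ be the maximal ideal of $R_i$, write $b=b_i=2\delta_i+1$, and choose $y\in\m$ with $v_i(y)=b$. Then $V_i=\langle2,b\rangle$, and $R_i$ is free over $A$ with basis $\varepsilon_i,y_i$. The characteristic polynomial $f=Y^2+\alpha Y+\beta$ of $y_i$ has $\ord\beta=b$ and $\alpha\in xA$. Moreover
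$$\dim_k\Rb_i/R_i=\delta_i\ge1,\qquad x^{\delta_i}\Rb_i\subseteq\m_i,\qquad\m_i^2=x\m_i .$$
Let $r=\dim_kR_i/\q_i\ge1$, so that $\m_i^r\subseteq\q_i$. Since $\dim_kx\Rb_i/\q_i=\delta_i+r-2$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:ineq}
\delta_i+r\le n+1,\qquad r\le n,\qquad\kappa\le n .
\end{equation}
In particular $h=N-r-\kappa$ is greater than $\delta_i$.

\smallskip
We first compare the two projections to the $i$th branch. As $x^r\varepsilon_i\in R$ and $x^\kappa\Rb\subseteq R$, we have $\gamma(\varepsilon_i,\Rb)\subseteq x^h\Rb$. So $\varepsilon_i$ is idempotent in $\Rb'/x^h\Rb'$. It differs there from the idempotent $\varepsilon_i'$ by a nilpotent element, so the two coincide in this ring. Hence
\begin{equation}\label{eq:proj}
\pi_i(a)-a_i\in x^{m+h}\Rb\qquad\text{for all } m\ge0 \text{ and } a\in x^m\Rb .
\end{equation}
Let $U:K_i\to K_i'$ be the restriction of $\pi_i$. We claim:
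\begin{itemize}
\item[(a)] $U^{-1}\pi_i(\m^N)\subseteq\m_i^N$;
\item[(b)] $\pi_i(\m^r)\subseteq\m$;
\item[(c)] $\pi_i(z)\in\m^l$ for every $z\in R$ with $z_i=0$.
\end{itemize}
For $a\in\m^N$, apply \eqref{eq:proj} to $a-a_i$. This gives $U^{-1}\pi_i(a)-a_i\in x^{N+h}\Rb_i\subseteq\m_i^N$, and (a) follows. For $a\in\m^r$ we have $a_i\in\q_i\subseteq\m$ and $\pi_i(a)-a_i\in x^{N-\kappa}\Rb\subseteq\Co$, which proves (b). In (c) we have
$$\pi_i(z)*\pi_i(x^r\varepsilon_i)=\pi_i(\gamma(z,x^r\varepsilon_i)).$$
Thus $\nu(\pi_i(z))\ge N-r\ge\kappa+l$, and $\pi_i(z)\in x^l\Co\subseteq\m^l$.

\smallskip
Next we find the equation of $y'=\pi_i(y)$. Under $U$, multiplication by $y'$ on $K_i'$ corresponds to the $Q$-linear operator $y_i+E$ on $K_i$, where $E(w)=U^{-1}\pi_i(\gamma(y,w))$. The ideal $\q_i$ is a free $A$-module of rank two contained in $R$, and by (a)
$$E(\q_i)\subseteq\m_i^N\subseteq x^{N-r}\q_i,\qquad\m_iE(\q_i)\subseteq\m_i^{N+1}\subseteq x^{N-r+1}\q_i .$$
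Let $f'=Y^2+\alpha'Y+\beta'$ be the characteristic polynomial of $y_i+E$. The adjugate of the operator $y_i$ is multiplication by $\alpha\varepsilon_i+y_i\in\m_i$. Therefore
$$\alpha'-\alpha=\tr E\in x^{N-r}A,\qquad\beta'-\beta=\tr\bigl((\alpha\varepsilon_i+y_i)E\bigr)+\det E\in x^{N-r+1}A .$$
So Lemma~\ref{lem:double} applies with $s=N-r+1-b$. By \eqref{eq:ineq} we have $s\ge l+r-2\ge1$.

\smallskip
Since $y'$ is a root of $f'$ in $\Rb_i'$, there is an $A$-algebra homomorphism
$$\theta:D=A[Y]/(f')\longrightarrow\pi_i(R')\subseteq\Rb_i',\qquad Y\mapsto y'.$$
As $\n^2=x\n$ and $\m'^{\,r}=\m^r$, claim (b) yields
$$\theta(\n^{s+1})\subseteq x^{l-1}\theta(\n^r)\subseteq x^{l-1}\pi_i(\m^r)\subseteq\m^l .$$
Define $\psi_i:R_i\to\Rb_i'$ by $x_i\mapsto\theta(\widetilde X)$ and $y_i\mapsto\theta(\widetilde Y)$. Since $\widetilde X$ is a unit multiple of $x$, the kernel of $\psi_i$ is a prime ideal not containing $x_i$, and so it is zero. Every $a\in R$ can be written as $a=u+wy+z$ with $u,w\in A$ and $z_i=0$. Then
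$$\psi_i(a_i)-\pi_i(a)\in\theta(\n^{s+1})-\pi_i(z)\subseteq\m^l$$
by (c). Hence $\psi_i$ is an $l$-approximation.
\end{proof}

\begin{theorem}[Equivalence of reduced curve singularities]\label{thm:main}
Let $(R,\m)$ be a reduced curve singularity over an algebraically closed field $k$, with delta-invariant $\delta$ and multiplicity $e\ge2$. Let $(R',\m')$ be any curve singularity over $k$. Assume that for some
$$j\ge2\delta-2e+5$$
there is a $k$-algebra isomorphism $\varphi:R/\m^{j+1}\to R'/\m'^{\,j+1}$. Then there is a $k$-algebra isomorphism $\psi:R\to R'$ which agrees with $\varphi$ modulo $\m^{j+1-2(\delta-e+2)}$.
\end{theorem}

\begin{proof}
Put $N=j+1$ and $l=N-2n\ge2$. By Lemma~\ref{lem:count}, $N\ge2\kappa+2>2\lambda+2$, so we are in the set-up of Section~\ref{sect:cond}. If $p=e_i=2$, there is an $l$-approximation on the $i$th branch by Proposition~\ref{prop:double}. On every other branch there is one by Lemma~\ref{lem:L} and Proposition~\ref{prop:branch}. Lemma~\ref{lem:glue} finishes the proof.
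\end{proof}

The following strengthens \cite[Theorem 6]{El}.

\begin{corollary}\label{cor:mu}
The Milnor number $\mu=2\delta-\rho+1$ is a Hironaka bound for $R$. In particular $R$ is determined by $R/\m^{j+1}$ for $j\ge\mu+1$.
\end{corollary}

\begin{proof}
We have $2n\le\mu$ if and only if $\rho+3\le2e$. Since $\rho\le e$, Theorem~\ref{thm:main} covers all cases except $\rho=e=2$. In that case $e_i=b_i=1$ and $c_i\le\kappa\le n=\delta$. So $L(R)\le2\delta-1=\mu$, and Theorem~\ref{thm:cond} applies.
\end{proof}

\begin{example}\label{ex:sharp}
Both bounds in Theorem~\ref{thm:main} are optimal, in every characteristic and for all $e\ge2$ and $\delta\ge e-1$. By Lemma~\ref{lem:count} no other pairs $(\delta,e)$ occur. With $n=\delta-e+2\ge1$ let
$$R=k[[X,Y,Z_1,\dots,Z_{e-2}]]\big/\bigl(Y^2-X^{2n+1},\ XZ_r,\ YZ_r,\ Z_rZ_s\ (r\ne s)\bigr).$$
This is the branch $k[[t^2,t^{2n+1}]]$ of \cite[Remark 4.9]{HS} with $e-2$ coordinate axes attached. It is reduced, with multiplicity $e$ and delta-invariant $n+e-2=\delta$. Replacing $X^{2n+1}$ by $X^{2n+3}$ changes the delta-invariant but not $R/\m^{2n+1}$. So the theorem fails for $j=2n=2\delta-2e+4$.

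Now let $l\ge2n$ and $j+1=2n+l$. Choose $u,w\in k$ with $2w\ne(2n+1)u$. The substitution
$$X\mapsto X(1+uX^{l-1}),\qquad Y\mapsto Y(1+wX^{l-1}),\qquad Z_r\mapsto Z_r$$
defines an automorphism $\varphi$ of $R/\m^{j+1}$. Suppose that an automorphism $\psi$ of $R$ agrees with $\varphi$ modulo $\m^{l+1}$. It preserves the only singular branch, on which $X=t^2$ and $Y=t^{2n+1}$. There we have $\psi(X)/X\equiv1+ut^{2l-2}$ modulo $t^{2l}$, and $\psi(Y)/Y=1+\eta$ with
$$\eta\in wt^{2l-2}+t^{2l}k[[t^2]]+t^{2l+1-2n}k[[t^2]] .$$
In particular $\eta^2\in t^{2l}k[[t]]$. Comparing the coefficients of $t^{2l-2}$ in
$$(\psi(Y)/Y)^2=(\psi(X)/X)^{2n+1}$$
gives $2w=(2n+1)u$, a contradiction. So the exponent $l=j+1-2(\delta-e+2)$ cannot be raised.
\end{example}

\begin{remark}
For $e\ge3$ the curves of Example~\ref{ex:sharp} are reducible, and we do not determine the exact optimum among unibranch curves with given $\delta$ and $e$. For tame branches of even multiplicity, Corollary~\ref{cor:uni} and Example~\ref{ex:tame} determine it up to an absolute additive constant. We do not know whether $j\ge4\delta/e+1$ also suffices for all wild branches. Example~\ref{ex:wild} shows that the stronger statement with $2c_1$ in place of $4\delta$ is false for them, whatever additive constant is allowed.
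\end{remark}

\begin{thebibliography}{BGM}

\bibitem[BGM]{BGM} Y. Boubakri, G.-M. Greuel and T. Markwig, \emph{Invariants of hypersurface singularities in positive characteristic}, arXiv:1005.4503.

\bibitem[El]{El} J. Elias, \emph{On the analytic equivalence of curves}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 57--64.

\bibitem[Ge]{Ge} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. (2) \textbf{79} (1964), 59--103.

\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to Singularities and Deformations}, Springer, 2007.

\bibitem[GP]{GP} G.-M. Greuel and G. Pfister, \emph{On delta for parameterized curve singularities}, arXiv:2101.01784.

\bibitem[Hi]{Hi} H. Hironaka, \emph{On the equivalence of singularities, I}, in: Arithmetical Algebraic Geometry (Purdue Univ., 1963), Harper \& Row, 1965, 153--200.

\bibitem[HS]{HS} R. H\"ubl and I. Swanson, \emph{Equivalence of curve singularities and delta-invariants}, arXiv:2608.18344.

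\bibitem[Ng]{Ng} H. D. Nguyen, \emph{Parametrization simple irreducible plane curve singularities in arbitrary characteristic}, arXiv:1901.02758.

\bibitem[Ta]{Ta} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.

\end{thebibliography}

\end{document}
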